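\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fk}{F^{(k)}}
\newcommand{\Kk}{K_r^{(k)}}
\newcommand{\Hext}{\mathcal H_{\mathrm{ext}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\begin{document}
\title{An exact Hajnal--Szemer\'edi theorem for expanded cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-expansion of a graph $F$ is the $2k$-uniform hypergraph $\Fk$ obtained by replacing each vertex of $F$ with a set of $k$ vertices. Let $k\ge2$ and $k\le\ell\le 2k-1$. For every power of two $r\ge4$, we determine the exact minimum $\ell$-degree that forces a $\Kk$-factor in a large $2k$-uniform hypergraph. We also decide, for every graph $F$ of chromatic number $r\ge3$, whether the Alon--Yuster bound $1-1/r$ is asymptotically best possible for $\Fk$-factors. It is so if and only if $r$ is a power of two and, in each proper $r$-coloring of $F$, all color classes have the same parity.
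\end{abstract}

\maketitle

\section{Introduction}
Many results in extremal combinatorics give degree conditions under which a (hyper)graph $H$ can be split into copies of a fixed (hyper)graph $F$. (An \emph{$F$-tiling} is a collection of vertex-disjoint copies of $F$, and an \emph{$F$-factor} is an $F$-tiling that covers $V(H)$.) For graphs the situation is well understood. Hajnal and Szemer\'edi~\cite{hs} proved that minimum degree $(1-1/r)n$ forces a $K_r$-factor in a graph whose order $n$ is divisible by $r$. Alon and Yuster~\cite{ay} showed that asymptotically the same bound works for every $F$ with $\chi(F)=r$. K\"uhn and Osthus~\cite{ko} found the threshold for every $F$ up to an additive constant. Their theorem shows that, for $r\ge3$, the constant $1-1/r$ is optimal precisely when some prime divides the difference between the sizes of any two color classes in any proper $r$-coloring of $F$.

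Far less is known for hypergraphs. The \emph{minimum $\ell$-degree} $\delta_\ell(H)$ of a $t$-uniform hypergraph $H$ is the largest integer $d$ such that every set of $\ell$ vertices lies in at least $d$ edges, and $\delta_{t-1}(H)$ is the \emph{minimum codegree}. Determining the minimum $\ell$-degree that forces a given factor is a long-standing general problem; see the survey~\cite{rr}. For perfect matchings, the exact threshold was found by R\"odl, Ruci\'nski and Szemer\'edi~\cite{rrs} when $\ell=t-1$, and by Treglown and Zhao~\cite{tz1,tz2} for all $\ell\ge t/2$, following an asymptotic result of Pikhurko~\cite{pik}. Mycroft~\cite{myc} determined asymptotically the codegree threshold for all complete $t$-partite tiles. Exact results for tiles that are not $t$-partite are scarce. Examples are the codegree thresholds for the $3$-uniform hypergraphs $K_4$~\cite{km} and $K_4^-$~\cite{hltz}. For recent work on hypergraph versions of the Hajnal--Szemer\'edi theorem, see~\cite{dhlp}.

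This paper concerns tiles that come from graphs. The \emph{$k$-expansion} $\Fk$ of a graph $F$ consists of disjoint $k$-sets $P_x$, one for each $x\in V(F)$, and has the edges $P_x\cup P_y$ for $xy\in E(F)$. Frankl~\cite{frankl} proved that $K_3^{(k)}$ has Tur\'an density $1/2$. Sidorenko~\cite{sid} showed that the Tur\'an density of $K_{r+1}^{(k)}$ is at most $1-1/r$, with equality if $r$ is a power of two. Keevash and Sudakov~\cite{ks} proved that, for $k=2$, equality holds for no other $r$.

We consider the corresponding question for factors. If $\ell\ge k$, then one can split the vertex set of a $2k$-uniform hypergraph randomly into $k$-sets and apply the Alon--Yuster theorem. This shows that a relative minimum $\ell$-degree of $1-1/\chi(F)+o(1)$ forces an $\Fk$-factor. We determine all non-bipartite graphs $F$ for which this bound is tight, and for the cliques among them we find the exact threshold. We know of no earlier work on these thresholds.

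The extremal hypergraphs are instances of Sidorenko's construction. Let $r=2^p\ge4$ and $\Gamma:=\mathbb Z_2^p$. Given an $n$-set $V$ and a map $\phi:V\to\Gamma$, put $\phi(S):=\sum_{v\in S}\phi(v)$ for $S\subseteq V$. Let $\B(\phi)$ be the $2k$-uniform hypergraph on $V$ whose edges are the $2k$-sets $S$ with $\phi(S)\ne0$. Let $\Hext(n,k,r)$ be the family of all $\B(\phi)$ with $\phi(V)\neq0$.

Call a graph $F$ \emph{parity-balanced} if, in every proper coloring of $F$ with $\chi(F)$ colors, the sizes of the color classes all have the same parity. Cliques are parity-balanced. If $F$ is parity-balanced and $\chi(F)=r$, then no member of $\Hext(n,k,r)$ has an $\Fk$-factor. Indeed, for any copy of $\Fk$ in $\B(\phi)$, the map $x\mapsto\phi(P_x)$ is a proper $r$-coloring of $F$. Since $\sum_{g\in\Gamma}g=0$, the vertex set $S$ of the copy satisfies $\phi(S)=0$. An $\Fk$-factor would therefore give $\phi(V)=0$.

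Let $\delta(n,k,r,\ell)$ be the largest minimum $\ell$-degree of a member of $\Hext(n,k,r)$. For instance, if $k\ge2$ and $n$ is a large multiple of $r$, then (see Section~\ref{sec:ext})
\begin{equation}\label{eq:codeg}
\delta(n,k,r,2k-1)=(1-1/r)n-2k.
\end{equation}
Our main result is as follows.

\begin{thm}\label{main}
Let $k\ge2$ and $k\le\ell\le2k-1$, and let $r\ge4$ be a power of two. There is an $n_0$ such that the following holds for all $n\ge n_0$ divisible by $rk$. If $H$ is a $2k$-uniform hypergraph on $n$ vertices with
$$\delta_\ell(H)>\delta(n,k,r,\ell),$$
then $H$ has a $\Kk$-factor.
\end{thm}

By the preceding discussion, the degree condition cannot be weakened. The analogous problem for $k=1$ is solved by the Hajnal--Szemer\'edi theorem, and for $r=2$ it is the perfect matching problem solved in~\cite{tz1,tz2}.

For a graph $F$, let $\rho_\ell(\Fk)$ be the infimum of those $c$ such that, for all large $n$ divisible by $k|V(F)|$, every $2k$-uniform hypergraph $H$ on $n$ vertices with $\delta_\ell(H)\ge c\binom{n-\ell}{2k-\ell}$ has an $\Fk$-factor.

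\begin{thm}\label{dich}
Let $k\ge2$ and $k\le\ell\le2k-1$, and let $F$ be a graph with $\chi(F)=r\ge3$. Then
$$\rho_\ell(\Fk)\le 1-1/r,$$
with equality if and only if $r$ is a power of two and $F$ is parity-balanced.
\end{thm}

So, among the primes in the K\"uhn--Osthus criterion, only the prime $2$ matters for expansions, and it matters only when $r$ is a power of two. We do not determine $\rho_\ell(\Fk)$ when the inequality is strict.

\section{Notation and preliminaries}
\subsection{Definitions and notation}
From now on $k\ge2$ is fixed, and $F$ is a fixed graph with $f$ vertices and chromatic number $r\ge3$. The letter $H$ always denotes a $2k$-uniform hypergraph. Unless we say otherwise, it has vertex set $V$, and we put $n:=|V|$ and $N:=\binom nk$. We write $S+x$ for $S\cup\{x\}$ and $S-x$ for $S\setminus\{x\}$. When cliques in a graph are counted, they are counted as ordered tuples.

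The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$, $k$ and $F$; constants in a hierarchy are chosen from right to left. Implicit constants may depend on $k$ and $F$.

\subsection{The graph $G(H)$, extremal hypergraphs and absorbing sets}\label{sec:ext}
Let $G(H)$ be the graph with vertex set $\binom Vk$ in which $P$ and $Q$ are adjacent if $P\cup Q\in E(H)$. Its minimum degree is $\delta_k(H)$. A homomorphism from $F$ to $G(H)$ that sends distinct vertices to disjoint $k$-sets gives a copy of $\Fk$ in $H$.

We say that $H$ is \emph{$\eps$-extremal} if $r=2^p$ for some $p$ and there is a map $\phi:V\to\Gamma=\mathbb Z_2^p$ such that
$$\big||\phi^{-1}(g)|-n/r\big|\le\eps n\ \text{ for all }g\in\Gamma\qquad\text{and}\qquad|E(H)\triangle E(\B(\phi))|\le\eps n^{2k}.$$
In particular, no hypergraph is $\eps$-extremal unless $r$ is a power of two.

Let us verify \eqref{eq:codeg}. A $(2k-1)$-set $S$ with $\phi(S)=g$ has degree $n-2k+1-|\phi^{-1}(g)\setminus S|$ in $\B(\phi)$. If one class $\phi^{-1}(g)$ has size $n/r+1$, one has size $n/r-1$ and the others have size $n/r$, then $\phi(V)\ne0$. This gives the lower bound. Conversely, if $\phi(V)\ne0$, then a largest class $\phi^{-1}(g)$ has size at least $n/r+1$. If some class has fewer than $2k$ vertices, then $|\phi^{-1}(g)|\ge(n-2k)/(r-1)$, and any $S\subseteq\phi^{-1}(g)$ has small enough degree. Otherwise pick distinct non-zero $a,b\in\Gamma$, and let $S$ consist of $2k-3$ vertices with label $g+a$, one with label $g+b$ and one with label $g+a+b$. Then $\phi(S)=g$ and $S$ avoids $\phi^{-1}(g)$, so $S$ has degree at most $(1-1/r)n-2k$.

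A set $U\subseteq V$ is \emph{$\xi$-absorbing} if $H[U\cup W]$ has an $\Fk$-factor for every $W\subseteq V\setminus U$ such that $|W|\le\xi n$ and $kf$ divides $|W|$. We call $H$ \emph{$(t,\eta)$-closed} if, for all distinct $u,v\in V$, there are at least $\eta n^{tkf-1}$ sets $S\subseteq V\setminus\{u,v\}$ of size $tkf-1$ such that both $H[S+u]$ and $H[S+v]$ have $\Fk$-factors. The following lemma of Lo and Markstr\"om is a form of the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi.

\begin{lemma}[\cite{lm}]\label{lem:abs}
For all $t\in\mathbb N$ and $\eta,\gamma>0$ there is a $\xi>0$ such that, for large $n$, every $(t,\eta)$-closed $H$ has a $\xi$-absorbing set of size at most $\gamma n$.
\end{lemma}

\subsection{Useful results}
The first fact follows by double counting.

\begin{prop}\label{prop:deg}
If $0\le\ell'\le\ell<2k$ and $\delta_\ell(H)\ge c\binom{n-\ell}{2k-\ell}$, then $\delta_{\ell'}(H)\ge c\binom{n-\ell'}{2k-\ell'}$.
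\end{prop}

We use three standard results on graphs and two on hypergraph matchings.

\begin{thm}\label{thm:graphs}\leavevmode
\begin{itemize}
\item[(i)] \textup{(Andr\'asfai, Erd\H os and S\'os~\cite{aes})} Every $K_{r+1}$-free graph on $m$ vertices with minimum degree greater than $\frac{3r-4}{3r-1}m$ is $r$-colorable.
\item[(ii)] \textup{(Supersaturation~\cite{es})} For fixed $s\ge1$, a graph on $m$ vertices with $o(m^{s+1})$ copies of $K_{s+1}$ has at most $(1-1/s+o(1))m^2/2$ edges.
\item[(iii)] \textup{(The removal lemma in its partite form; see~\cite{cf})} For every graph $J$ and $\alpha>0$ there is a $\beta>0$ with the following property. Let $G$ be a graph on $m$ vertices and let $X_x\subseteq V(G)$ for $x\in V(J)$. If at most $\beta m^{|V(J)|}$ homomorphisms from $J$ to $G$ send each $x$ into $X_x$, then all of these can be destroyed by deleting at most $\alpha m^2$ edges.
\end{itemize}
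\end{thm}

\begin{thm}\label{thm:match}\leavevmode
\begin{itemize}
\item[(i)] \textup{(Daykin and H\"aggkvist~\cite{dh})} A $t$-partite $t$-uniform hypergraph with classes of size $m$ has a perfect matching if every vertex lies in at least $(1-1/t)m^{t-1}$ edges.
\item[(ii)] \textup{(Kahn~\cite{kahn})} For all $t\in\mathbb N$ and $\xi>0$ there is a $\gamma>0$ with the following property. Suppose that the edges of a $t$-uniform hypergraph have non-negative weights with sum $Y$, that the edges through any vertex have total weight at most $1$, and that the edges through any two vertices have total weight at most $\gamma$. Then there is a matching of size at least $(1-\xi)Y$.
\end{itemize}
\end{thm}

The next proposition goes back to Erd\H os~\cite{erd}. It follows by applying Jensen's inequality once in each coordinate.

\begin{prop}\label{prop:box}
Let $X$ be a finite set, and let $\mathcal T\subseteq X^r$ have size at least $d|X|^r$. Then at least a proportion $d^{f^r}$ of all $r\times f$ arrays $(x_{i,j})$ over $X$ satisfy $(x_{1,j_1},\dots,x_{r,j_r})\in\mathcal T$ for all $j_1,\dots,j_r$.
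\end{prop}

Fix a proper coloring of $F$ with colors $1,\dots,r$, and a vertex $z$ of color $r$. A \emph{completion} of a $k$-set $P$ is a tuple $(Q_x)_{x\in V(F)-z}$ of $k$-sets which, together with $Q_z:=P$, forms a homomorphism from $F$ to $G(H)$. Two $k$-sets, possibly equal, are \emph{$\beta$-linked} if their common neighborhood in $G(H)$ contains at least $\beta N^{r-1}$ cliques of order $r-1$.

\begin{prop}\label{prop:link}
Suppose that $\delta_k(H)\ge(1-1/r-1/(2r^2))N$.
\begin{itemize}
\item[(i)] Any set of at most $r-1$ vertices of $G(H)$ has at least $N/(2r)$ common neighbors.
\item[(ii)] Any two $\beta$-linked $k$-sets have at least $(\beta/(2r))^{f^r}N^{f-1}$ common completions.
\item[(iii)] Every $k$-set has $\Omega(N^{f-1})$ completions. If $n$ is large, then every vertex of $H$ lies in a copy of $\Fk$.
\end{itemize}
\end{prop}
\begin{proof}
Part (i) is a union bound. For (ii), let $\mathcal T$ be the set of $r$-cliques whose first $r-1$ vertices are adjacent to both of the given sets. By (i), $|\mathcal T|\ge\beta N^r/(2r)$. Assign to the vertices of $F-z$ distinct positions in an $r\times f$ array, with the vertices of color $i$ in row $i$. Each array given by Proposition~\ref{prop:box} restricts to a common completion, which proves (ii). By (i), every $k$-set $P$ is $(2r)^{1-r}$-linked to itself. Only $O(N^{f-1}/n)$ tuples contain two intersecting sets or a set meeting $P$, so (iii) follows.
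\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{dich}}
Both theorems follow from the next three results, which are proved in Sections~\ref{sec:non}--\ref{sec:extr}.

\begin{thm}\label{thm:non}
For all $\eps,\gamma>0$ there are $\alpha,\xi>0$ such that the following holds for large $n$. If $\delta_k(H)\ge(1-1/r-\alpha)N$, then $H$ is $\eps$-extremal or has a $\xi$-absorbing set of size at most $\gamma n$.
\end{thm}

\begin{thm}\label{thm:almost}
There is an $\alpha_1>0$ such that the following holds for every $\xi>0$ and large $n$. If $\delta_k(H)\ge(1-1/r-\alpha_1)N$, then $H$ has an $\Fk$-tiling covering all but at most $\xi n$ vertices.
\end{thm}

\begin{thm}\label{thm:ext}
There is an $\eps>0$ such that the following holds for large $n$ divisible by $kf$. Let $H$ be $\eps$-extremal with $\delta_k(H)\ge(1-1/r-\eps)N$. Suppose that
\begin{itemize}
\item[(a)] $F$ is not parity-balanced, or
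\item[(b)] $F=K_r$ and $H$ is not a subhypergraph of a member of $\Hext(n,k,r)$.
\end{itemize}
Then $H$ has an $\Fk$-factor.
\end{thm}

\begin{cor}\label{cor}
For every $\eps>0$ there is an $\alpha\in(0,\eps)$ such that the following holds for large $n$ divisible by $kf$. If $\delta_k(H)\ge(1-1/r-\alpha)N$, then $H$ is $\eps$-extremal or has an $\Fk$-factor.
\end{cor}
\begin{proof}
Take $\gamma\ll\alpha_1$, and let $\alpha,\xi$ be given by Theorem~\ref{thm:non}. We may assume that $\alpha<\min\{\eps,\gamma\}$. If $H$ is not $\eps$-extremal, it has a $\xi$-absorbing set $U$ with $|U|\le\gamma n$. Theorem~\ref{thm:almost} applies to $H-U$ and gives a tiling that misses a set $W$ of at most $\xi n$ vertices. Since $H[U]$ has an $\Fk$-factor, $kf$ divides $|U|$ and hence $|W|$. An $\Fk$-factor of $H[U\cup W]$ completes the tiling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{eq:codeg} and two applications of Proposition~\ref{prop:deg}, we have $\delta_k(H)\ge(1-1/r-o(1))N$. The degree condition also shows that $H$ is not a subhypergraph of a member of $\Hext(n,k,r)$. Now apply Corollary~\ref{cor} and Theorem~\ref{thm:ext}(b) with $F=K_r$.
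\end{proof}

\begin{proof}[Proof of Theorem~\ref{dich}]
An $\eps$-extremal hypergraph has edge density $1-1/r+O(\eps)$ when $n$ is large. As $\eps$ can be arbitrarily small, Corollary~\ref{cor} and Proposition~\ref{prop:deg} give $\rho_\ell(\Fk)\le1-1/r$. If $r$ is not a power of two, then no hypergraph is $\eps$-extremal, so the inequality is strict by Corollary~\ref{cor}. If $F$ is not parity-balanced, it is strict by Corollary~\ref{cor} and Theorem~\ref{thm:ext}(a).

In the remaining case, choose $\phi$ with classes of size $n/r+O(1)$ and with $\phi(V)\ne0$. Then $\B(\phi)$ has minimum codegree $(1-1/r)n-O(1)$ and no $\Fk$-factor. So equality holds by Proposition~\ref{prop:deg}.
\end{proof}

\section{Outline of the proofs}
\subsection{Earlier methods}
For perfect matchings, Treglown and Zhao~\cite{tz1,tz2} show that the absence of absorbing sets forces an auxiliary graph such as $G(H)$ to be close to a fixed graph, and they then recover a partition of $V$. In~\cite{tz2} the partition is found by comparing the colors of two sets that differ in one vertex. We use both of these techniques. Keevash and Sudakov~\cite{ks} obtained the group $\mathbb Z_2^p$ from a nearly complete $r$-partite $G(H)$ when $k=2$. Thus Lemma~\ref{lem:GH} below extends results that were known for $k=2$ and for $r=2$.

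\subsection{The argument for $r\ge3$}
The proof of Theorem~\ref{thm:non} has two steps.

\medskip
\noindent{\bf Step 1:} Either $H$ is closed, or $G(H)$ is close to a balanced complete $r$-partite graph.

\noindent{\bf Step 2:} In the second case, exchanging one vertex of a $k$-set for another acts on the $r$ colors as an involution. These involutions commute and generate a transitive group. This shows that $r$ is a power of two, and it also produces the map $\phi$.
\medskip

Theorem~\ref{thm:almost} is false for $k=1$. We prove it by linear programming duality, as in~\cite{afh}. The gain for $k\ge2$ comes from the fact that a $2k$-set can be halved in several ways. In Theorem~\ref{thm:ext}(b), the task is to make the labels of the uncovered vertices sum to zero. We show that this is possible unless $H$ is contained in some $\B(\phi')$.

\section{Proof of Theorem~\ref{thm:non}}\label{sec:non}
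Say that $G(H)$ is \emph{$\zeta$-Tur\'an} if there is a map $c:\binom Vk\to[r]$ whose color classes have size $(1/r\pm\zeta)N$ and such that, for all but at most $\zeta N^2$ pairs $(P,Q)$, the sets $P$ and $Q$ are adjacent exactly when $c(P)\ne c(Q)$. Theorem~\ref{thm:non} is an immediate consequence of Lemma~\ref{lem:abs} and the next two lemmas.

\begin{lemma}\label{lem:G}
For every $\zeta>0$ there are $\alpha,\eta>0$ and $t\in\mathbb N$ such that the following holds for large $n$. If $\delta_k(H)\ge(1-1/r-\alpha)N$, then $H$ is $(t,\eta)$-closed or $G(H)$ is $\zeta$-Tur\'an.
\end{lemma}

\begin{lemma}\label{lem:GH}
For every $\eps>0$ there is a $\zeta>0$ such that the following holds for large $n$. If $G(H)$ is $\zeta$-Tur\'an, then $H$ is $\eps$-extremal.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:G}}
We begin with a statement about graphs. This is where we need $r\ge3$.

\begin{claim}\label{clm:free}
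Let $0<\alpha\le1/(4r^3)$, and let $G$ be a graph on $m$ vertices with minimum degree at least $(1-1/r-\alpha)m$. Suppose that $V(G)$ has a partition into non-empty sets $C$ and $D$ such that no $(r-1)$-clique has common neighbors in both. Then $G$ is $r$-colorable.
\end{claim}
\begin{proof}
Let $B(v)$ be the set of non-neighbors of $v$, including $v$ itself, so that $|B(v)|\le(1/r+\alpha)m$. Any $r-1$ vertices have at least $(1/r-r\alpha)m$ common neighbors. In particular, each $y\in D$ lies in an $r$-clique. The common neighbors of the other $r-1$ vertices of this clique all lie in $D$, so $|D|\ge(1/r-r\alpha)m$.

Suppose that $C$ contains an $r$-clique. Fix $y\in D$, and choose an $r$-clique $K\subseteq C$ with as many neighbors of $y$ as possible. For each $a\in K$, all common neighbors of $K-a$ lie in $C$. Hence
\begin{equation}\label{eq:two}
\text{every vertex of $D$ lies in $B(v)$ for at least two vertices $v\in K$.}
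\end{equation}
Pick $a\in K\cap B(y)$. By the choice of $K$, no common neighbor of $K-a$ is adjacent to $y$. So the $r$ sets $B(v)$ with $v\in K-a+y$ cover $V(G)$. Therefore the set $Z$ of vertices covered more than once has size at most $r\alpha m$. By \eqref{eq:two}, we have $D\subseteq B(a)\cup Z$ and $D\cap B(y)\subseteq Z$.

The first inclusion gives $|D|<m/2$. The second shows that $|D\cap B(y)|\le r\alpha m$ for every $y\in D$. As $|D|>(r-1)r\alpha m$, we can greedily find an $r$-clique in $D$. Exchanging the roles of $C$ and $D$ now gives $|C|<m/2$, a contradiction.

Thus neither $C$ nor $D$ contains an $r$-clique. Any two vertices of an $(r+1)$-clique would lie in the same part, so $G$ is $K_{r+1}$-free. Theorem~\ref{thm:graphs}(i) completes the proof.
\end{proof}

Let $d:=(2r)^{-r}/2$, and choose $\eta\ll\beta\ll\alpha\ll\zeta$ with $1/\beta\in\mathbb N$. Let $L$ be the graph, with loops allowed, whose edges are the $\beta$-linked pairs of $k$-sets. Given $P$, Proposition~\ref{prop:link}(i) gives at least $2dN^r$ ways to choose an $(r-1)$-clique in the neighborhood of $P$ and then a common neighbor of this clique. Hence $L$ has minimum degree at least $dN$.

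\medskip
\noindent{\bf Case 1:} \emph{There is a partition $C,D$ of $\binom Vk$ with $|C|,|D|\ge dN/2$ that is crossed by fewer than $\beta N^2$ edges of $L$.}

There are at most $2\beta N^{r+1}$ ways to choose an $(r-1)$-clique of $G(H)$ together with a common neighbor in $C$ and a common neighbor in $D$. By Theorem~\ref{thm:graphs}(iii), we can destroy all such configurations by deleting at most $\alpha^2N^2$ edges. Then delete the at most $2\alpha N$ vertices that have lost more than $\alpha N$ edges.

In the resulting graph $G'$, each vertex has at most $(1/r+2\alpha)N$ non-neighbors, and both $C$ and $D$ meet $V(G')$. By Claim~\ref{clm:free}, with $4\alpha$ in place of $\alpha$, the graph $G'$ is $r$-colorable. Each color class has size at most $(1/r+2\alpha)N$, and so has size $(1/r\pm O(\alpha))N$. It follows that each vertex of $G'$ has $O(\alpha N)$ non-neighbors outside its own class. Hence $G(H)$ is $\zeta$-Tur\'an.

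\medskip
\noindent{\bf Case 2:} \emph{There is no such partition.}

Let $t:=2/\beta+1$. Fix $P$, and let $R_1$ be its neighborhood in $L$. Let $R_{j+1}$ consist of $R_j$ and all vertices with at least $\beta N/2$ neighbors of $L$ in $R_j$. If $|R_j|\le(1-d/2)N$, then $|R_{j+1}|\ge|R_j|+\beta N/2$. Otherwise $R_{j+1}=\binom Vk$, by the minimum degree of $L$. So $R_t=\binom Vk$. By induction on $j$, there are constants $\eta_j>0$, depending only on $\beta$, such that each $Q\in R_j$ is joined to $P$ by at least $\eta_jN^{s-1}$ walks of length $s$ in $L$, for some $1\le s\le j$.

Now fix distinct $u,v\in V$. In the rest of this proof, implicit constants may depend on $\beta$. For some $s\le t$, there are $\Omega(n^{k-1}N^{s-1})$ ways to choose a $(k-1)$-set $A\subseteq V\setminus\{u,v\}$ and a walk $A+u=P_0,P_1,\dots,P_s=A+v$ in $L$. For each $j\in[s]$, choose a common completion $W_j$ of $P_{j-1}$ and $P_j$. Choose also $t-s$ further homomorphisms from $F$ to $G(H)$.

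Apart from $u$ and $v$, we have chosen $tkf-1$ vertices. By Proposition~\ref{prop:link}, this can be done in $\Omega(n^{tkf-1})$ ways. In all but $O(n^{tkf-2})$ of them, the chosen vertices are distinct and differ from $u$ and $v$. Let $S$ be the set that they form. The copies of $\Fk$ given by $W_j$ and $P_{j-1}$, together with the $t-s$ further copies, form an $\Fk$-factor of $H[S+u]$. Using $P_j$ in place of $P_{j-1}$ gives an $\Fk$-factor of $H[S+v]$. Thus $H$ is $(t,\eta)$-closed. \qed

\subsection{Proof of Lemma~\ref{lem:GH}}
In this proof, $o(1)$ denotes a quantity that tends to $0$ as $\zeta\to0$ and $n\to\infty$. Let $c$ be the coloring in the definition of $\zeta$-Tur\'an, and give all sets of size less than $k$ the color $1$. Choose vertices $u,v$ and $(k-1)$-sets $A,B$ uniformly and independently. With probability $1-o(1)$,
\begin{equation}\label{eq:swap}
c(A+u)=c(B+v)\quad\text{if and only if}\quad c(A+v)=c(B+u),
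\end{equation}
because each side is then equivalent to $A\cup B\cup\{u,v\}\notin E(H)$.

We first show that almost every vertex sees the colors equally often. For $u\in V$ and $i\in[r]$, let $x_u(i):=\PP_A(c(A+u)=i)-1/r$.

\begin{claim}\label{clm:reg}
For each $i\in[r]$, we have $\EE_u\,x_u(i)^2=o(1)$.
\end{claim}
\begin{proof}
Let $h(u,v)$ be the probability that $u$, $v$ and $2k-2$ random vertices do not form an edge. We estimate it by halving this $2k$-set in two ways. Putting $u$ and $v$ in the same half gives $\EE_{u,v}|h(u,v)-1/r|=o(1)$. Putting them in different halves, and using $\sum_ix_u(i)=0$, gives $\EE_{u,v}|h(u,v)-1/r-\langle x_u,x_v\rangle|=o(1)$. Hence
$$\sum_i\big(\EE_u\,x_u(i)^2\big)^2\le\sum_{i,j}\big(\EE_u\,x_u(i)x_u(j)\big)^2=\EE_{u,v}\langle x_u,x_v\rangle^2=o(1),$$
as required.
\end{proof}

It follows that, for some positive $\theta=o(1)$, all but at most $\theta n^2$ pairs $(u,v)$ are \emph{good} in the following sense: $|x_u(i)|,|x_v(i)|\le1/(2r)$ for all $i$, and \eqref{eq:swap} fails with probability at most $\theta$ over the choice of $A$ and $B$.

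\begin{claim}\label{clm:inv}
For each good pair $(u,v)$ there is a permutation $\sigma_{uv}$ of $[r]$ such that $\sigma_{uv}^2$ is the identity and
$$\PP_A\big(c(A+v)\ne\sigma_{uv}(c(A+u))\big)\le2r^2\theta.$$
\end{claim}
\begin{proof}
Let $\pi(i,j):=\PP_A(c(A+u)=i,\ c(A+v)=j)$. For each $i$ we have $\sum_j\pi(j,i)\ge1/(2r)$, so we can choose $\sigma(i)$ with $\pi(\sigma(i),i)\ge1/(2r^2)$. Suppose that $(c(A+u),c(A+v))=(i,j)$ with $j\ne\sigma(i)$, and that $(c(B+u),c(B+v))=(\sigma(i),i)$. Then \eqref{eq:swap} fails. Therefore
$$\sum_i\sum_{j\ne\sigma(i)}\pi(i,j)\le2r^2\theta.$$
Since $\pi(\sigma(i),i)>2r^2\theta$, this also shows that $\sigma(\sigma(i))=i$. So we may take $\sigma_{uv}:=\sigma$.
\end{proof}

Choose $v_0$ such that $(v_0,u)$ is good for all but at most $\theta n$ vertices $u$, and write $\sigma_u:=\sigma_{v_0u}$ for these vertices. Suppose that $(v_0,u)$, $(v_0,v)$ and $(u,v)$ are all good. By Claim~\ref{clm:inv}, the permutations $\sigma_v$ and $\sigma_{uv}\sigma_u$ agree at $c(A+v_0)$ with probability $1-o(1)$. As $c(A+v_0)$ takes each value with probability at least $1/(2r)$, they are equal. So
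\begin{equation}\label{eq:comp}
\sigma_{uv}=\sigma_v\sigma_u.
\end{equation}

Call a permutation \emph{popular} if it equals $\sigma_u$ for more than $\sqrt\theta n$ vertices $u$. Any two popular permutations are of the form $\sigma_u,\sigma_v$ for some good pair $(u,v)$. By \eqref{eq:comp}, the square of their product is the identity, so they commute. Thus the popular permutations generate an elementary abelian $2$-group $\Gamma$, which we write additively. Put $\phi(u):=\sigma_u$ if $\sigma_u$ is defined and popular, and $\phi(u):=0$ for the other $o(n)$ vertices.

By Claim~\ref{clm:inv} and \eqref{eq:comp}, with probability $1-o(1)$ the element $\phi(u)+\phi(v)$ sends $c(A+u)$ to $c(A+v)$. We can pass from one random $k$-set $P'$ to an independent random $k$-set $P$ by $k$ such exchanges. Hence, with probability $1-o(1)$, the element $\phi(P)+\phi(P')$ sends $c(P')$ to $c(P)$. Fixing a suitable $P'$, we find a color $i_0$ such that $\phi(P)$ sends $i_0$ to $c(P)$ for all but $o(N)$ sets $P$.

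All color classes are large, so $\Gamma$ acts transitively on $[r]$. A transitive abelian permutation group is regular. Therefore $r=|\Gamma|$ is a power of two, and we can rename the colors so that $c(P)=\phi(P)$ for all but $o(N)$ sets $P$. This gives $|E(H)\triangle E(\B(\phi))|=o(n^{2k})$.

Finally, every non-trivial character $\lambda$ of $\Gamma$ satisfies
$$\big(\EE_v\,\lambda(\phi(v))\big)^k=\EE_P\,\lambda(c(P))+o(1)=o(1).$$
By Fourier inversion, $|\phi^{-1}(g)|=(1/r+o(1))n$ for all $g\in\Gamma$. So $H$ is $\eps$-extremal. \qed

\section{Proof of Theorem~\ref{thm:almost}}
Given $w:V\to[0,\infty)$, the \emph{weight} of a set $S\subseteq V$ is $w(S):=\sum_{v\in S}w(v)$. The weight of a clique in $G(H)$ is the sum of the weights of its $k$-sets.

\begin{lemma}\label{lem:light}
There is an $\alpha_2>0$ such that the following holds for every $\xi>0$ and large $n$. Suppose that $\delta_k(H)\ge(1-1/r-\alpha_2)N$ and that $w:V\to[0,\infty)$ vanishes on at least $\xi n$ vertices. Then $H$ contains a copy of $\Fk$ of weight at most $kf\,w(V)/n$.
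\end{lemma}
\begin{proof}
Suppose not. Then for each $j\ge2r^2$ there is a $\xi_j\in(0,1]$ for which there are arbitrarily large counterexamples with $\alpha_2=1/j$ and $\xi=\xi_j$. By Proposition~\ref{prop:link}(iii), $w$ is not identically zero in a large counterexample, so we may assume that $w(V)=n$.

Call an $r$-clique of $G(H)$ \emph{light} if its weight is at most $rk$. A large enough counterexample has fewer than $\xi_j^kN^r/j$ light cliques. Otherwise Proposition~\ref{prop:box} gives an $r\times f$ array of pairwise disjoint $k$-sets in which any choice of one entry from each row is a light clique. This array has total weight at most $frk$. Using the $r$ cyclic shifts of a proper $r$-coloring of $F$, we can split it into $r$ copies of $\Fk$. One of them has weight at most $kf$, a contradiction.

Choose such a counterexample for each $j$, with $\xi_jn\to\infty$. All asymptotic notation below refers to $j\to\infty$, and we pass to subsequences when needed. We have
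\begin{equation}\label{eq:few}
\text{$G(H)$ has $o(\xi_j^kN^r)$ light cliques.}
\end{equation}
The weight of a random vertex has mean $1$. So we may assume that it converges in distribution to a random variable $X\ge0$ with $\EE X\le1$. The weight of a random $k$-set then converges in distribution to the sum $S$ of $k$ independent copies of $X$. For $0\le i\le r-1$, let
$$q_i:=\inf\{x:\PP(S\le x)>i/r\}.$$
The quantile function of $S$ is at least $q_i$ on the interval $(i/r,(i+1)/r)$. Hence
\begin{equation}\label{eq:q}
q_0+q_1+\dots+q_{r-1}\le r\,\EE S\le rk.
\end{equation}
For each fixed $\eta>0$ we have $\PP(S<q_i+\eta)>i/r$. Thus, with implicit constants that may depend on $X$ and $\eta$,
\begin{equation}\label{eq:greedy}
\text{any $i$ vertices of $G(H)$ have $\Omega(N)$ common neighbors of weight less than $q_i+\eta$.}
\end{equation}

There are $\Omega(\xi_j^kN)$ sets of weight zero in $\binom Vk$. Extending them by means of \eqref{eq:greedy}, we obtain $\Omega(\xi_j^kN^r)$ cliques of order $r$ and weight at most $q_1+\dots+q_{r-1}+r\eta$. By \eqref{eq:few}, it follows that $q_1+\dots+q_{r-1}\ge rk$. So $q_0=0$, and both inequalities in \eqref{eq:q} are equalities. This means that $S$ is uniformly distributed on the multiset $\{q_0,\dots,q_{r-1}\}$ and has mean $k$.

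In particular, $X$ takes finitely many values, among them $0$ and a least positive value $a$. We have $\PP(S=0)=s/r$ for some $1\le s\le r-1$. So $q_0=\dots=q_{s-1}=0$ and $q_s=a$, while $q_{r-1}\ge ka\ge2a$. Hence
\begin{equation}\label{eq:gap}
rk=q_0+\dots+q_{r-1}\ge(r-s)a+a.
\end{equation}

Fix $\eta>0$ smaller than $a/(rk)$ and smaller than half the distance between any two values of $X$. Let $U:=\{v:w(v)<\eta\}$ and $U':=\{v:|w(v)-a|<\eta\}$. Let $\A:=\binom Uk$, and let $\A'$ be the family of $k$-sets with $k-1$ vertices in $U$ and one vertex in $U'$. Then $|\A|=(s/r+o(1))N$ and $|\A'|=\Omega(N)$.

By \eqref{eq:greedy}, each $(s+1)$-clique in $\A$ extends in $\Omega(N^{r-s-1})$ ways to an $r$-clique of weight at most $rk-a+rk\eta$, and such a clique is light. So $\A$ contains $o(N^{s+1})$ cliques of order $s+1$. By Theorem~\ref{thm:graphs}(ii), the number of ordered non-adjacent pairs in $\A$ is at least
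$$(1/s-o(1))|\A|^2=(1/r-o(1))|\A|N.$$
This accounts for almost all non-neighbors of the sets in $\A$. Thus there are only $o(N^2)$ non-adjacent pairs with exactly one member in $\A$.

Consequently, all but $o(n^{2k})$ of the $2k$-sets that have at least $k$ vertices in $U$, and are not contained in $U$, are edges of $H$. The union of two disjoint members of $\A'$ is such a set, because $2k-2\ge k$. So all but $o(N^2)$ pairs in $\A'\times(\A\cup\A')$ are adjacent. By the degree condition, $\A$ contains $\Omega(N^s)$ cliques of order $s$. Therefore there are $\Omega(N^r)$ cliques consisting of $s$ members of $\A$ and $r-s$ members of $\A'$. Each has weight at most $(r-s)a+rk\eta$, and so is light by \eqref{eq:gap}. This contradicts \eqref{eq:few}.
\end{proof}

A \emph{fractional $\Fk$-tiling} assigns non-negative values to the copies of $\Fk$ so that the copies containing any given vertex have total value at most $1$. Its \emph{size} is the sum of all the values.

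\begin{cor}\label{cor:frac}
Let $0<\xi<1/2$ and let $n$ be large. If $\delta_k(H)\ge(1-1/r-\alpha_2)N$, then $H$ has a fractional $\Fk$-tiling of size at least $(1-2\xi)n/(kf)$.
\end{cor}
\begin{proof}
Let $w:V\to[0,\infty)$ give every copy of $\Fk$ weight at least $1$. By duality, it suffices to show that $w(V)\ge(1-2\xi)n/(kf)$. Let $b$ be the $\lceil\xi n\rceil$th smallest vertex weight, and let $w':=\max\{w-b,0\}$. Lemma~\ref{lem:light}, applied to $w'$, gives $1\le kf(w'(V)/n+b)$. Hence
$$w(V)\ge w'(V)+(1-2\xi)nb\ge(1-2\xi)n/(kf),$$
as required.
\end{proof}

We pass to an integral tiling by sampling subsets of bounded size, in the spirit of~\cite{afh,fk}.

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Let $\alpha_1:=\alpha_2/2$. We may assume that $\xi<1/4$. Choose $1/n\ll1/m\ll\xi,\alpha_1$, and let $U$ be a random $m$-subset of $V$. With probability at least $1-\xi$,
\begin{equation}\label{eq:inherit}
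\delta_k(H[U])\ge(1-1/r-\alpha_2)\binom mk.
\end{equation}
To see this, sample $m$ vertices independently; they are distinct with probability $1-O(m^2/n)$. Given $k$ of them, the bounded differences inequality shows that their degree in the sample is too small with probability at most $e^{-\Omega(\alpha_1^2m)}$. A union bound over the $\binom mk$ choices gives \eqref{eq:inherit}.

If \eqref{eq:inherit} holds, let $y_U$ be a fractional tiling of $H[U]$ given by Corollary~\ref{cor:frac}. Otherwise let $y_U:=0$. Then $y:=\frac nm\EE\,y_U$ is a fractional $\Fk$-tiling of $H$ of size at least $(1-3\xi)n/(kf)$. The copies containing two given vertices have total value at most $m/n$. Apply Theorem~\ref{thm:match}(ii) to the $kf$-uniform hypergraph whose edges are the vertex sets of the copies of $\Fk$. We obtain a tiling that misses at most $4\xi n$ vertices. Since $\xi$ was arbitrary, the theorem follows.
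\end{proof}

\section{Proof of Theorem~\ref{thm:ext}}\label{sec:extr}
Throughout this section, $r=2^p\ge4$ and $\Gamma=\mathbb Z_2^p$.

\subsection{Hypergraphs without atypical vertices}
Given $\phi:V\to\Gamma$, call $(H,\phi)$ \emph{$\eta$-tidy} if each class $\phi^{-1}(g)$ has size $(1/r\pm\eta)n$ and every vertex lies in at most $\eta n^{2k-1}$ members of $E(\B(\phi))\setminus E(H)$.

\begin{lemma}\label{lem:tidy}
There is an $\eta>0$ such that the following holds for large $n$ divisible by $kf$. Suppose that $(H,\phi)$ is $\eta$-tidy, and that $\phi(V)=0$ or $F$ is not parity-balanced. Then $H$ has an $\Fk$-factor.
\end{lemma}
\begin{proof}
A \emph{pattern} is a map $\psi:V(\Fk)\to\Gamma$ such that $x\mapsto\psi(P_x)$ is a proper coloring of $F$. Let $\Psi$ be the set of patterns, and let $\mathbf v_\psi:=(|\psi^{-1}(g)|)_{g\in\Gamma}\in\mathbb Z^\Gamma$. Let $\Lambda$ be the lattice generated by the differences $\mathbf v_\psi-\mathbf v_{\psi'}$. Write $\mathbf e_g$ for the unit vectors, and put $s(\mathbf x):=\sum_gx_gg\in\Gamma$ for $\mathbf x\in\mathbb Z^\Gamma$.

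Given $a,b\in\Gamma$, there is a pattern in which some $P_x$ has labels $a,b,0,\dots,0$. Replacing $a,b$ by $a+b,0$ gives another pattern. So $\mathbf e_a+\mathbf e_b-\mathbf e_{a+b}-\mathbf e_0\in\Lambda$. In other words, $g\mapsto\mathbf e_g-\mathbf e_0$ is a homomorphism from $\Gamma$ to $\mathbb Z^\Gamma/\Lambda$. Thus every $\mathbf x$ with coordinate sum zero is congruent to $\mathbf e_{s(\mathbf x)}-\mathbf e_0$ modulo $\Lambda$. In particular, it lies in $\Lambda$ if $s(\mathbf x)=0$.

Suppose that $F$ is not parity-balanced, and let $g\ne0$. There is a proper coloring of $F$ by $\Gamma$ in which the classes of $0$ and $g$ have sizes of different parity. Interchanging these two colors yields patterns $\psi,\psi'$ with $s(\mathbf v_\psi-\mathbf v_{\psi'})=g$. So in this case $\Lambda$ contains every vector with coordinate sum zero.

Let $h:=n/(kf)$. Choose integers $m_\psi=h/|\Psi|+O(1)$ with sum $h$, and let
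$$\mathbf x:=(|\phi^{-1}(g)|)_{g\in\Gamma}-\sum_{\psi\in\Psi}m_\psi\mathbf v_\psi.$$
This vector has coordinate sum zero. If $F$ is parity-balanced, then $s(\mathbf x)=\phi(V)=0$. Hence $\mathbf x\in\Lambda$ in both cases. Adding a constant to all labels permutes $\Psi$, so the coordinates of $\sum_\psi\mathbf v_\psi$ are equal. It follows that the coordinates of $\mathbf x$ are $O(\eta n)$, and so are its coefficients in a fixed basis of $\Lambda$. We can therefore change each $m_\psi$ by $O(\eta n)$ so as to make $\mathbf x=\mathbf 0$. For small $\eta$, we still have $m_\psi\ge h/(2|\Psi|)$.

Now partition $V$ into sets $V_{\psi,v}\subseteq\phi^{-1}(\psi(v))$ of size $m_\psi$, for $\psi\in\Psi$ and $v\in V(\Fk)$. Fix $\psi$. Each choice of one vertex from every $V_{\psi,v}$ gives a copy of $\Fk$ in $\B(\phi)$. By tidiness, each vertex lies in $O(\eta n^{kf-1})$ such copies that are not contained in $H$. For small $\eta$, this is less than $m_\psi^{kf-1}/(kf)$. By Theorem~\ref{thm:match}(i), $H[\bigcup_vV_{\psi,v}]$ has an $\Fk$-factor. The union of these factors over all $\psi$ is an $\Fk$-factor of $H$.
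\end{proof}

\subsection{Correcting the sum of the labels}
Let $\eta$ be as in Lemma~\ref{lem:tidy}, and choose
$$1/n\ll\eps\ll\eps_1\ll\eps_2\ll\theta\ll\eta.$$
Let $H$ be as in Theorem~\ref{thm:ext}, and let $\phi$ witness that $H$ is $\eps$-extremal.

\begin{claim}\label{clm:clean}
Let $\phi'$ witness that $H$ is $\eps_1$-extremal, and let $Z\subseteq V$ with $|Z|\le2k$. Then $H-Z$ has an $\Fk$-tiling $\M$ on at most $\eps_2n$ vertices with the following property. If a tiling $\M'$ covers $Z$ and is obtained from $\M$ by adding at most two copies of $\Fk$, then $(H-V(\M'),\phi')$ is $\eta$-tidy.
\end{claim}
\begin{proof}
At most $2k\sqrt{\eps_1}n$ vertices lie in more than $\sqrt{\eps_1}n^{2k-1}$ members of $E(\B(\phi'))\setminus E(H)$. Proposition~\ref{prop:link}(iii) still applies to $H$ after deleting $2\eps_2n$ vertices. So we can greedily cover those of them that are not in $Z$ by a tiling $\M$ of $H-Z$. This tiling has the required property.
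\end{proof}

Part (a) of the theorem follows from Claim~\ref{clm:clean}, with $\phi'=\phi$ and $Z=\emptyset$, together with Lemma~\ref{lem:tidy}. For part (b), let $F=K_r$. It suffices to find $\phi'$ and $\M'$ as in Claim~\ref{clm:clean} with $\phi'(V\setminus V(\M'))=0$.

For $g\in\Gamma$, let $\X_g$ be the family of $k$-sets $P$ with $\phi(P)=g$. For $1\le j\le k$, a random $j$-set $S$ satisfies $\phi(S)=g$ with probability $1/r\pm O(\eps)$. In particular, $|\X_g|=(1/r\pm O(\eps))N$. Only $O(\eps N^2)$ pairs of sets from different families $\X_g$ are non-adjacent in $G(H)$. Hence a random choice shows that
\begin{equation}\label{eq:trans}
\begin{array}{c}
\text{given subfamilies of distinct families $\X_g$, each of size at least $\theta N/2$,}\\
\text{there is a clique of $G(H)$ with one member in each of them.}
\end{array}
\end{equation}
When we apply \eqref{eq:trans}, we first discard the $O(\eps_2N)$ sets that contain a vertex already used. Recall also that $\sum_{g\in\Gamma}g=0$.

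\medskip
\noindent{\bf Case 1:} \emph{Some $k$-set $P$ has at least $\theta N$ neighbors in every $\X_g$.}

Take $\M$ from Claim~\ref{clm:clean} with $\phi'=\phi$ and $Z=P$. For any $h\in\Gamma$, \eqref{eq:trans} gives a copy of $\Kk$ that is disjoint from $\M$ and consists of $P$ and one member of each $\X_g$ with $g\ne h$. Its labels sum to $\phi(P)+h$. Choose $h$ so that this equals $\phi(V\setminus V(\M))$, and add the copy to $\M$.

\medskip
From now on we assume that Case 1 does not hold. Then each $k$-set $P$ has fewer than $\theta N$ neighbors in $\X_{\tau(P)}$, for some $\tau(P)\in\Gamma$. By the degree condition,
\begin{equation}\label{eq:type}
\text{$P$ has at most $2\theta N$ non-neighbors outside $\X_{\tau(P)}$.}
\end{equation}

\noindent{\bf Case 2:} \emph{There are adjacent $k$-sets $P$ and $Q$ with $\tau(P)=\tau(Q)=:b$.}

Take $\M$ from Claim~\ref{clm:clean} with $\phi'=\phi$ and $Z=P\cup Q$. Define $h$ by
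$$\phi(V\setminus V(\M))=\phi(P)+\phi(Q)+b+h.$$
If $h\ne b$, add to $\M$ a copy of $\Kk$ consisting of $P$, $Q$ and one member of each $\X_g$ with $g\notin\{b,h\}$. If $h=b$, add two disjoint copies, one containing $P$ and one containing $Q$, each completed by one member of every $\X_g$ with $g\ne b$. These copies exist by \eqref{eq:trans} and \eqref{eq:type}. In both cases the labels of the added vertices sum to $\phi(P)+\phi(Q)+b+h$, as required.

\medskip
\noindent{\bf Case 3:} \emph{The map $\tau$ is a proper coloring of $G(H)$.}

\begin{claim}\label{clm:add}
There is a map $\phi':V\to\Gamma$ which differs from $\phi$ on $O(\eps n)$ vertices and satisfies $\tau(P)=\phi'(P)$ for every $k$-set $P$.
\end{claim}
\begin{proof}
Fix a $(k-1)$-set $A$ and a vertex $u\notin A$. Choose a vertex $v$ and a $(k-1)$-set $B$ uniformly and independently. Call $(v,B)$ \emph{exceptional} if $A+u$, $B$ and $\{v\}$ are pairwise disjoint and
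$$\tau(A+v)=\tau(B+u)\qquad\text{but}\qquad\tau(A+u)\ne\phi(B)+\phi(v).$$
The equation shows that $A\cup B\cup\{u,v\}$ is not an edge. So $B+v$ is a non-neighbor of $A+u$ outside $\X_{\tau(A+u)}$. By \eqref{eq:type},
\begin{equation}\label{eq:exc}
\text{$(v,B)$ is exceptional with probability at most $2\theta$.}
\end{equation}
We use this twice, first for typical sets $A$ and then for all of them.

If $\tau(P)\ne\phi(P)$, then $P$ has at least $N/(2r)$ non-neighbors outside $\X_{\phi(P)}$. Hence $\tau(P)=\phi(P)$ for all but $O(\eps N)$ sets $P$. By Markov's inequality, there are disjoint $(k-1)$-sets $A_1,A_2$ such that, for $i=1,2$, we have $\tau(A_i+v)=\phi(A_i)+\phi(v)$ for all but $O(\eps n)$ vertices $v$. Given $u\in V$, let $A:=A_1$ if $u\notin A_1$ and $A:=A_2$ otherwise, and define
$$\phi'(u):=\tau(A+u)+\phi(A).$$
Then $\phi'$ differs from $\phi$ on $O(\eps n)$ vertices.

Keep this $u$ and $A$. Suppose that $B$ is disjoint from $A+u$ and that $\tau(B+u)\ne\phi(B)+\phi'(u)$. At least $n/(2r)$ vertices $v\notin A\cup B\cup\{u\}$ satisfy both $\phi(v)=\tau(B+u)+\phi(A)$ and $\tau(A+v)=\phi(A)+\phi(v)$. For each of them, $(v,B)$ is exceptional. So \eqref{eq:exc} shows that, for every $u\in V$,
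\begin{equation}\label{eq:link}
\tau(B+u)=\phi(B)+\phi'(u)\quad\text{for all but a proportion $5r\theta$ of the $(k-1)$-sets $B$.}
\end{equation}

Now let $A$ be an arbitrary $(k-1)$-set, and let $u\notin A$. Suppose that a vertex $v\notin A+u$ violates
\begin{equation}\label{eq:const}
\tau(A+v)+\phi(v)=\tau(A+u)+\phi'(u).
\end{equation}
By \eqref{eq:link}, at least a proportion $1/(2r)$ of the $(k-1)$-sets $B$ avoid $A\cup\{u,v\}$ and satisfy both $\phi(B)=\tau(A+v)+\phi'(u)$ and $\tau(B+u)=\phi(B)+\phi'(u)$. For each of them, $(v,B)$ is exceptional. By \eqref{eq:exc}, equation \eqref{eq:const} therefore holds for all but at most $5r\theta n$ vertices $v$.

Given $u,u'\notin A$, we can thus choose one vertex $v$ that works for both, and we get $\tau(A+u)+\phi'(u)=\tau(A+u')+\phi'(u')$. So $\tau(P)+\phi'(P)$ does not change when one vertex of $P$ is exchanged for another, and hence it is the same for all $k$-sets $P$. It vanishes for all but $O(\eps N)$ of them, so it vanishes for all of them.
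\end{proof}

Since $\tau$ is a proper coloring, Claim~\ref{clm:add} shows that $H$ is a subhypergraph of $\B(\phi')$. By the assumption in (b), we have $\phi'(V)=0$. The map $\phi'$ witnesses that $H$ is $\eps_1$-extremal, so we may take $\M$ from Claim~\ref{clm:clean} with $Z=\emptyset$. The labels of every copy of $\Kk$ in $\B(\phi')$ sum to zero. Hence $\phi'(V\setminus V(\M))=0$, and we may take $\M':=\M$. This completes the proof of Theorem~\ref{thm:ext}. \qed

\end{document}
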